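\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\zf}{\zeta_{\phi}}
\newcommand{\zp}{\zeta_{\psi}}
\newcommand{\zo}{\zeta_{\psi_0}}
\newcommand{\zm}{\zeta_{\mu}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\newcommand{\HH}[2]{H\,{}_{#1}\!\otimes_{#2}H}
\newcommand{\lt}{\triangleleft}
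\newcommand{\rt}{\triangleright}

\title{Compact $C^{*}$-quantum groupoids without\\ antipode, density or KMS axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a faithful bounded left Haar weight and a faithful bounded right Haar weight, compatible with the comultiplication on the level of $C^{*}$-algebras, suffice to produce a regular $C^{*}$-pseudo-multiplicative unitary and a $C^{*}$-pseudo-Kac system. We assume no coinvolution, strong invariance, density condition, modular element, KMS condition or unit. One of the two Haar weights can be traded for a single weak density condition. In particular, the weak $C^{*}$-pseudo-Kac system of every compact $C^{*}$-quantum groupoid is a $C^{*}$-pseudo-Kac system.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview}
A compact $C^{*}$-quantum groupoid in the sense of Timmermann \cite{T} is a unital Hopf $C^{*}$-bimodule $(A,\Delta)$ over a unital $C^{*}$-algebra $B$, with a left Haar weight $\phi$ and a right Haar weight $\psi$. Further axioms require KMS-states, a modular element, a coinvolution satisfying strong invariance, and four density conditions. The main result of \cite{T} is that the fundamental unitary $V$ is a regular $C^{*}$-pseudo-multiplicative unitary and belongs to a \emph{weak} $C^{*}$-pseudo-Kac system \cite[Theorems 5.4, 7.2]{T}. Baaj--Skandalis duality for coactions \cite{Tkac,Tco} needs a full $C^{*}$-pseudo-Kac system. This is obtained in \cite{T} only for principal examples and for those coming from groupoids.

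Our main result, Theorem \ref{thm:main}, removes these further axioms and gives the full system. For unital $A$, we assume only that $\phi$ and $\psi$ extend to faithful normal maps on the von Neumann completion, and that $\Delta$ maps $A$ into the fiber product used in \cite{T}. If the two Haar weights disagree on the basis, then $\psi$ gets replaced by a canonical renormalization, which does not change $V$. The right leg of $V$ is the closed span of the slices of $\Delta(A)$. It turns out to be a weakly dense $C^{*}$-subalgebra of $A$ that has a coinvolution and satisfies all the density conditions. If the slices already span $A$, the right Haar weight need not be assumed either. The theorem also covers non-unital $A$ and $B$ with bounded Haar weights, an extension suggested in the introduction of \cite{T}.

On the level of von Neumann algebras, we rely on the measured quantum groupoids of Lesieur and Enock \cite{L,Eact}; for the compact case see also \cite{Ecpt}. That theory supplies a unitary and a co-inverse, but does not say whether they respect a given $C^{*}$-algebra and its Hilbert modules. This is the problem solved here, and the main new step is Proposition \ref{prop:key}. Deriving the antipode and the cancellation laws from Haar weights and a weak density condition is the approach of Kustermans and Vaes \cite{KV} to quantum groups. Two later articles are close to our subject. In \cite{Tdyn}, regular $C^{*}$-pseudo-multiplicative unitaries are built from dynamical quantum groups, which have a commutative basis and come with an algebraic antipode. In \cite{Elc}, Enock defines locally compact quantum groupoids, passes from them to measured ones, and constructs a weakly dense one inside a given measured quantum groupoid. In our setting the subalgebra is prescribed, and invariance under the co-inverse is not among its assumed properties.

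We do not prove the existence of a first Haar weight, and we do not treat unbounded Haar weights. For those, regularity fails already for quantum groups \cite{Baaj}.

\paragraph{Plan}
Sections 2 and 3 concern von Neumann algebras. We construct a right Haar weight that matches a given left one, and then the fundamental unitaries. Section 4 contains the approximate unit argument that replaces the density axioms. The main theorem is stated and proved in Section 5. In Section 6, we apply it to the setting of \cite{T} and test the remaining hypotheses on examples.

\paragraph{Preliminaries}
We write $[Y]$ for the closed linear span of $Y$. Inner products are linear in the second variable.

Throughout, $N$ is a $\sigma$-finite von Neumann algebra and $M$ a von Neumann algebra. They act in standard form on $K$ and $H$, with conjugations $J_N$ and $J$ \cite{Tak}. We put $b^{op}=J_Nb^{*}J_N$ for $b\in N$ and $a^{op}=Ja^{*}J$ for $a\in M$. Thus $N^{op}=N'$, and $z^{op}=z$ for central $z$. A normal state $\mu$ on $N$ is given by a unique vector $\zm$ in the positive cone, which also defines a state $\mu^{op}$ on $N^{op}$. The same notation is used for states on $M$.

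For a unital normal representation $\pi$ of $N$ or $N^{op}$ on $H$, let
\[
\I(\pi)=\{\xi\in\Lin(K,H)\mid \xi x=\pi(x)\xi\text{ for all }x\}.
\]
Let $\rho$ be a representation of one of $N,N^{op}$ and $\pi$ a representation of the other. The relative tensor product $\HH{\rho}{\pi}$ (see \cite[Sections 3, 5]{T}) comes with operators $\ket{\xi}{1},\ket{\eta}{2}\colon H\to\HH{\rho}{\pi}$ for $\xi\in\I(\rho)$ and $\eta\in\I(\pi)$. Each of the two families has total range. With $\bra{\cdot}{i}$ denoting adjoints,
\begin{align*}
\ket{\xi}{1}\eta&=\ket{\eta}{2}\xi, &
\bra{\xi}{1}\ket{\xi'}{1}&=\pi(\xi^{*}\xi'), &
\ket{\xi x}{1}&=\ket{\xi}{1}\pi(x),\\
\bra{\xi}{1}\ket{\eta}{2}&=\eta\xi^{*}, &
\bra{\eta}{2}\ket{\eta'}{2}&=\rho(\eta^{*}\eta'), &
\ket{\eta y}{2}&=\ket{\eta}{2}\rho(y).
\end{align*}
We use these rules without comment, and denote the flip by $\Sigma$. Tensor products of intertwiners $S_1,S_2$ satisfy $(S_1\otimes S_2)\ket{\xi}{1}=\ket{S_1\xi}{1}S_2$ and $(S_1\otimes S_2)\ket{\eta}{2}=\ket{S_2\eta}{2}S_1$. For antiunitaries, the corresponding formulas are \cite[Lemma 3.9]{T}
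\[
(S_1\otimes S_2)\ket{\xi}{1}=\ket{S_1\xi J_N}{1}S_2,\qquad
(S_1\otimes S_2)\ket{\eta}{2}=\ket{S_2\eta J_N}{2}S_1 .
\]
In both cases, the target is the relative tensor product for the transported representations.

\section{Haar expectations}

The theory of measured quantum groupoids needs two Haar weights and a compatible weight on the basis. We show that when the Haar weights are conditional expectations, the compatibility can always be arranged.

\paragraph{Hopf--von Neumann bimodules}
For the rest of the article, we fix a Hopf--von Neumann bimodule $(N,M,r,s,\Delta)$. This means that $r\colon N\to M$ and $s\colon N^{op}\to M$ are unital normal embeddings with commuting ranges, and that $\Delta\colon M\to\Lin(\HH{s}{r})$ is a coassociative unital normal embedding. The range of $\Delta$ commutes with $M'\otimes1$ and $1\otimes M'$, and
\[
\Delta(r(b))=r(b)\otimes1,\qquad \Delta(s(c))=1\otimes s(c)\qquad(b\in N,\ c\in N^{op}).
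\]
Put $r^{op}(b^{op})=r(b)^{op}$ and $s^{op}(b)=s(b^{op})^{op}$. For $\xi,\xi'\in\I(s)$ and $\eta,\eta'\in\I(r)$, the slices
\[
L_{\xi,\xi'}(a)=\bra{\xi}{1}\Delta(a)\ket{\xi'}{1},\qquad
P_{\eta,\eta'}(a)=\bra{\eta}{2}\Delta(a)\ket{\eta'}{2}
\]
define normal maps $M\to M$. Coassociativity and the rule $\ket{\xi}{1}\eta=\ket{\eta}{2}\xi$ give
\begin{equation}\label{eq:fubini}
L_{\xi,\xi'}\circ P_{\eta,\eta'}=P_{\eta,\eta'}\circ L_{\xi,\xi'},\qquad
\eta^{*}L_{\xi,\xi'}(a)\eta'=\xi^{*}P_{\eta,\eta'}(a)\xi'.
\end{equation}
Arguments ``by symmetry'' refer to the Hopf--von Neumann bimodule $(N^{op},M,s,r,\Sigma\Delta(\cdot)\Sigma)$.

Let $\phi\colon M\to N$ be such that $r\circ\phi$ is a faithful normal conditional expectation onto $r(N)$. There is a canonical isometry $\zf\in\I(r)\cap\I(r^{op})$ with
\[
\zf^{*}a\zf=\phi(a),\qquad J\zf=\zf J_N,\qquad \zf\zm=\zeta_{\mu\circ\phi}
\]
for all $a\in M$ and all normal states $\mu$ on $N$. Likewise, if $s\circ\psi$ is a faithful normal conditional expectation onto $s(N^{op})$, we get an isometry $\zp\in\I(s)\cap\I(s^{op})$.

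\begin{definition}
Such a map $\phi$ is a \emph{left Haar expectation} if $P_{\zf,\zf}=r\circ\phi$. Such a map $\psi$ is a \emph{right Haar expectation} if $L_{\zp,\zp}=s\circ\psi$.
\end{definition}

By \eqref{eq:fubini}, these are the invariance conditions of \cite[Definition 4.2]{T}, and any two such maps satisfy
\begin{equation}\label{eq:phipsi}
\phi\circ s\circ\psi=\psi\circ r\circ\phi .
\end{equation}

\paragraph{The matching right Haar expectation}
The next proof uses an idempotent argument of the kind familiar from the Haar state of a compact quantum group \cite{VD}. For the map $\tau$, compare \cite[Proposition 4.10]{T}.

\begin{proposition}\label{prop:match}
Let $\phi$ be a left Haar expectation and put $\tau(b)=\phi(s(b^{op}))$. Assume that a right Haar expectation exists, or that the slices $P_{\eta,\eta'}(a)$ span a $\sigma$-weakly dense subspace of $M$. Then there is a unique right Haar expectation $\psi_0$ with $\psi_0\circ r=\tau$. Moreover, there is a faithful normal state $\mu$ on $N$ with $\mu\circ\tau=\mu$ and $\mu\circ\phi=\mu^{op}\circ\psi_0$.
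\end{proposition}

\begin{proof}
The map $\tau$ is faithful and normal. Its values are central because $r$ and $s$ commute. Left invariance at $s(b^{op})$ gives $r\circ\tau=s\circ\tau$, whence $\tau(b\tau(e))=\tau(b)\tau(e)$ for $b,e\in N$. Let $\mu$ be the composition of $\tau$ with any faithful normal state, and put $\nu=\mu\circ\phi$ and $\Omega=\zeta_\nu$. Then $\mu\circ\tau=\mu$ and $\nu\circ s=\mu^{op}$. Hence $c\zm\mapsto s(c)\Omega$, for $c\in N^{op}$, defines an isometry $\zeta\in\I(s)$.

Put $E=L_{\zeta,\zeta}$. This is a normal unital completely positive $s(N^{op})$-bimodule map. Since $\ket{\zeta}{1}\Omega=\ket{\zf}{2}\Omega$, left invariance gives $\nu\circ E=\nu$. Therefore $\zeta^{*}E(a)\zeta=\zeta^{*}a\zeta$ for all $a$. By \eqref{eq:fubini},
\[
\eta^{*}E(E(a))\eta'=\zeta^{*}E(P_{\eta,\eta'}(a))\zeta=\zeta^{*}P_{\eta,\eta'}(a)\zeta=\eta^{*}E(a)\eta'
\]
for all $\eta,\eta'\in\I(r)$. So $E\circ E=E$.

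Let $x\in E(M)$. The operator $Y=\Delta(x)\ket{\zeta}{1}-\ket{\zeta}{1}x$ satisfies $Y^{*}Y=E(x^{*}x)-x^{*}x$. This element is annihilated by $\nu$, so $Y=0$. If $b\in N$ is analytic for $\mu$, then $b\zm=c\zm$ for some $c\in N^{op}$, and so $r(b)\Omega=r^{op}(c)\Omega$. Both operators commute with $s(N^{op})$, whence $r(b)\zeta=r^{op}(c)\zeta$. As $r^{op}(c)\in M'$,
\[
\Delta(xr(b))\ket{\zeta}{1}=(r^{op}(c)\otimes1)\Delta(x)\ket{\zeta}{1}=\ket{r(b)\zeta}{1}x=\Delta(r(b)x)\ket{\zeta}{1}.
\]
Since $E$ is faithful, $x$ commutes with $r(b)$, and hence with $r(N)$. Now $\Delta(x)$ and $1\otimes x$ agree on $\ket{\zeta}{1}H$. Both commute with $M'\otimes1$, for which this subspace is cyclic. Thus $\Delta(x)=1\otimes x$.

If a right Haar expectation $\psi$ exists, then $x=L_{\zp,\zp}(x)=s(\psi(x))$. Under the other assumption, we use
\[
E(P_{\eta,\eta'}(a))=P_{\eta,\eta'}(E(a))=s(\eta^{*}E(a)\eta').
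\]
In both cases $E(M)=s(N^{op})$. Write $E=s\circ\psi_0$. Then $\mu^{op}\circ\psi_0=\nu$, so $\zo=\zeta$ and $\psi_0$ is a right Haar expectation. For $b,e\in N$,
\[
\mu^{op}(\psi_0(r(b))e^{op})=\nu(r(b)s(e^{op}))=\mu(b\tau(e))=\mu(\tau(b)e),
\]
which shows $\psi_0\circ r=\tau$. Finally, let $\psi$ be a right Haar expectation with $\psi\circ r=\tau$. Applying $\mu$ to \eqref{eq:phipsi} gives $\mu^{op}\circ\psi=\nu$. So $\zp=\zeta$ and $\psi=\psi_0$.
\end{proof}

\section{The fundamental unitaries}

Let $\phi,\psi_0,\mu$ be as in Proposition \ref{prop:match}. Put $\nu=\mu\circ\phi$ and $\Omega=\zeta_\nu=\zf\zm=\zo\zm$. This section collects the identities between the fundamental unitaries that we need later. All of them are short consequences of the theory of Lesieur and Enock.

\paragraph{The left unitary and the co-inverse}
The states $\mu\circ\phi$ and $\mu^{op}\circ\psi_0$ are equal, so their modular groups commute. Thus $(N,M,r,s,\Delta,r\circ\phi,s\circ\psi_0,\mu)$ is a measured quantum groupoid, and the following result applies.

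\begin{theorem}[{\cite{L}, \cite[3.6, 3.8]{Eact}}]\label{thm:LE}
\leavevmode
\begin{enumerate}
\item There is a unitary $W\colon\HH{s}{r}\to\HH{r}{r^{op}}$ that satisfies the pentagon equation and $W^{*}\ket{a\zf}{2}=\Delta(a)\ket{\zf}{2}$ for all $a\in M$.
\item The operators $\bra{\eta}{2}W^{*}\ket{\xi}{2}$, with $\eta\in\I(r)$ and $\xi\in\I(r^{op})$, span a $\sigma$-weakly dense subspace of $M$.
\item There is an involutive $*$-antiautomorphism $R$ of $M$, the co-inverse, with $R(r(b))=s(b^{op})$, $\Delta\circ R=\mathrm{Ad}_\Sigma\circ(R\ast R)\circ\Delta$, and
\[
R\big(\bra{\eta}{2}W^{*}\ket{\xi}{2}\big)=\bra{J\xi J_N}{2}W^{*}\ket{J\eta J_N}{2}.
\]
\end{enumerate}
\end{theorem}

By i), $W$ commutes with $M'\otimes1$. For $a,d\in M$, put
\[
a\star d=P_{\zf,\,d^{op}\zf}(a)=\bra{(d^{*})^{op}\zf}{2}W^{*}\ket{a\zf}{2}.
\]
By iii), $R(a\star d)=d\star a$. An approximate unit of $[M\zf\zf^{*}M]$ shows that each element of $\I(r^{op})$ is a bounded strong limit of elements of $[M\zf]$. The same holds for $\I(r)$ and $[M'\zf]$. So by ii), the elements $a\star d$ span a $\sigma$-weakly dense subspace of $M$.

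\begin{lemma}\label{lem:I}
The formula $Ia\Omega=R(a)^{*}\Omega$ defines an antiunitary involution $I$ on $H$, and
\begin{gather*}
IaI=R(a)^{*},\qquad IJ=JI,\qquad I\zo J_N=\zf,\\
\Delta(IaI)=\Sigma(I\otimes I)\Delta(a)(I\otimes I)\Sigma,\qquad W=(I\otimes J)W^{*}(I\otimes J).
\end{gather*}
\end{lemma}

\begin{proof}
By right invariance,
\[
\nu(a\star d)=\langle\Omega|s(\psi_0(a))d^{op}\Omega\rangle=\langle\zm|\psi_0(a)J_N\psi_0(d)^{*}J_N\zm\rangle .
\]
This is symmetric in $a$ and $d$. Hence $\nu\circ R=\nu$, and $I$ is an antiunitary involution with $IaI=R(a)^{*}$. It commutes with the map $a\Omega\mapsto a^{*}\Omega$, and therefore with $J$. Next,
\[
I\zo J_Nb\zm=Is((b^{*})^{op})\Omega=r(b)\Omega\qquad(b\in N).
\]
The last two equations restate Theorem \ref{thm:LE} iii), because $I\otimes I$ implements $R\ast R$ and
\[
\bra{\xi}{2}(I\otimes J)W^{*}(I\otimes J)\ket{\eta}{2}=I\bra{J\xi J_N}{2}W^{*}\ket{J\eta J_N}{2}I=\bra{\xi}{2}W\ket{\eta}{2}.\qedhere
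\]
\end{proof}

\paragraph{The right unitary and the Kac relation}
Put $U=IJ$. This is a self-adjoint unitary with $U\Omega=\Omega$ and $UMU=M'$. The unitary
\[
V=\Sigma(I\otimes I)W^{*}(I\otimes I)\Sigma\colon\HH{s^{op}}{s}\to\HH{s}{r}
\]
inherits the pentagon equation from $W$ and commutes with $1\otimes M'$. By Lemma \ref{lem:I},
\begin{equation}\label{eq:V}
V\ket{a\zo}{1}=\Delta(a)\ket{\zo}{1},\qquad V(a\otimes1)=\Delta(a)V,\qquad V^{*}=(J\otimes I)V(J\otimes I).
\end{equation}
Applying the first equation to $d^{op}\Omega$, we get
\begin{equation}\label{eq:V2}
V\ket{d^{op}\zo}{2}a\Omega=\Delta(a)\ket{d^{op}\zf}{2}\Omega\qquad(a,d\in M).
\end{equation}

\begin{lemma}\label{lem:indep}
Every right Haar expectation $\psi$ satisfies $V\ket{a\zp}{1}=\Delta(a)\ket{\zp}{1}$ for all $a\in M$.
\end{lemma}

\begin{proof}
By \eqref{eq:phipsi}, $\mu^{op}\circ\psi=(\mu^{op}\circ\psi\circ r)\circ\phi$. So the vector $\omega=\zp\zm$ lies in $\zf K=[r(N)\Omega]$. Equation \eqref{eq:V2} with $a\in r(N)$ now gives $V\ket{d^{op}\zo}{2}\omega=\ket{d^{op}\zf}{2}\omega$. This says that $V\ket{\zp}{1}$ and $\ket{\zp}{1}$ agree on $M'\Omega$. The claim follows from $V(a\otimes1)=\Delta(a)V$.
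\end{proof}

\begin{proposition}\label{prop:kac}
The unitary $X=\Sigma(1\otimes U)V$ on $\HH{s^{op}}{s}$ satisfies $X^{3}=1$.
\end{proposition}

\begin{proof}
For $a\in M$, put
\[
\pi_1(a)=1\otimes UaU,\qquad\pi_2(a)=a\otimes1,\qquad\pi_3(a)=\Sigma(1\otimes U)\Delta(a)(1\otimes U)\Sigma .
\]
Then $X\pi_1(a)X^{*}=\pi_2(a)$ and $X\pi_2(a)X^{*}=\pi_3(a)$. By \eqref{eq:V} and Lemma \ref{lem:I},
\[
X^{*}\pi_1(a)X=V^{*}(UaU\otimes1)V=(J\otimes I)\Delta(IaI)(J\otimes I)=\pi_3(a).
\]
So $X^{3}$ commutes with $M\otimes1$ and $1\otimes M'$. The vector $\ket{\zo}{1}\Omega=\ket{\zo}{2}\Omega$ is fixed by $X$ and cyclic for the algebra that these two generate.
\end{proof}

\section{Continuous Haar expectations}

We now bring in $C^{*}$-algebras. The aim of this section is to show that the slices of $\Delta(A)$ always generate the same Hilbert module as $A$, even when they do not span $A$.

\paragraph{Dense pairs and their slices}
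A \emph{dense pair} $(B,A)$ consists of $\sigma$-weakly dense $C^{*}$-subalgebras $B\subseteq N$ and $A\subseteq M$ such that $[r(B)A]=A=[s(B^{op})A]$. Given Haar expectations $\phi$ and $\psi$, put
\begin{align*}
\ha&=[A\zf], & \beta&=[A^{op}\zf]=J\ha J_N, & A_\phi&=[\bra{\beta}{2}\Delta(A)\ket{\beta}{2}],\\
\hb&=[A\zp], & \alpha&=[A^{op}\zp]=J\hb J_N, & A_\psi&=[\bra{\alpha}{1}\Delta(A)\ket{\alpha}{1}].
\end{align*}

\begin{definition}\label{def:cont}
A left Haar expectation $\phi$ is \emph{continuous} for $(B,A)$ if
\[
\phi(A)\subseteq B,\qquad \zf B\subseteq\ha,\qquad [s(B^{op})\beta]=\beta,\qquad \Delta(A)\ket{\beta}{2}\subseteq[\ket{\beta}{2}A].
\]
A right Haar expectation $\psi$ is \emph{continuous} for $(B,A)$ if
\[
\psi(A)\subseteq B^{op},\qquad \zp B^{op}\subseteq\hb,\qquad [r(B)\alpha]=\alpha,\qquad \Delta(A)\ket{\alpha}{1}\subseteq[\ket{\alpha}{1}A].
\]
\end{definition}

\begin{remark}\label{rem:unital}
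The two inclusions for $\Delta(A)$ say exactly that $\Delta(A)$ lies in the fiber product $A\,{}_\alpha\!\ast_\beta A$ of \cite{T}. The second condition on $\phi$ says that $\phi$ maps approximate units of $A$ to nets converging strictly to $1$.

If $1\in A$, then $\phi$ and $\psi$ are both continuous as soon as
\[
\phi(A)\subseteq B,\qquad\psi(A)\subseteq B^{op},\qquad\Delta(A)\subseteq A\,{}_\alpha\!\ast_\beta A .
\]
Indeed, the second conditions are then trivial. For $c\in B^{op}$ and $\eta\in\beta$, we have $s(c)\eta=\bra{\zp}{1}\Delta(s(c))\ket{\eta}{2}\zp\in[\beta\psi(A)]\subseteq\beta$, and $\alpha$ is treated in the same way.
\end{remark}

If $\phi$ is continuous, then $[\ha^{*}\ha]=B$, $[\ha B]=\ha$ and $[\ha K]=H$. The same equations hold for $\beta$ and $B^{op}$, and $\zf B^{op}\subseteq\beta$.

\begin{lemma}\label{lem:slices}
Let $\phi$ be continuous and as in Proposition \ref{prop:match}.
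\begin{enumerate}
\item $A_\phi=[\bra{\beta}{2}W^{*}\ket{\ha}{2}]=[A\star A]$. This is a self-adjoint, $R$-invariant subspace of $A$. It is $\sigma$-weakly dense in $M$ and stable under multiplication by $r(B)$ and $s(B^{op})$.
\item $\Delta(A)\ket{\beta}{2}\subseteq[\ket{\beta}{2}A_\phi]$.
\item $W^{*}\ket{\ha}{2}s(B^{op})\subseteq[\ket{\beta}{2}A_\phi]$ and $W\ket{\beta}{2}r(B)\subseteq[\ket{\ha}{2}A_\phi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The equalities hold because $\Delta(A)$ commutes with $1\otimes A^{op}$. They give $R$-invariance, and also density because $\star$ is separately normal. Next, $A_\phi\subseteq[s(\beta^{*}\beta)A]=A$. Stability follows from $\ket{\eta}{2}r(b)=\Delta(r(b))\ket{\eta}{2}$ and $\ket{\eta}{2}s(c)=\ket{\eta c}{2}$.

ii) If $(l_i)$ is an approximate unit of $[\beta\beta^{*}]$, then $1\otimes l_i$ tends to the identity on $[\ket{\beta}{2}A]$. It also maps $\Delta(A)\ket{\beta}{2}$ into $[\ket{\beta}{2}A_\phi]$, since $1\otimes\eta'\eta^{*}=\ket{\eta'}{2}\bra{\eta}{2}$.

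iii) We have $W^{*}\ket{a\zf}{2}s(c)=\Delta(a)\ket{\zf c}{2}$, so the first inclusion follows from ii). For the second, multiply the first by $I\otimes J$ on the left and by $I$ on the right, and use Lemma \ref{lem:I}.
\end{proof}

\paragraph{A common approximate unit}
In the next proposition, $\psi$ need not be equal to $\psi_0$.

\begin{proposition}\label{prop:key}
Let $\phi$ and $\psi$ be continuous for $(B,A)$. Then
\[
[A_\psi\zf]=\ha\qquad\text{and}\qquad W[\ket{\alpha}{1}\ha]=[\ket{\ha}{2}\alpha].
\]
\end{proposition}

We shall construct a net that converges to the identity on $\beta$ and is compact, up to cut-offs by $B$, on both $\beta$ and $\ha$. Comparing the net with its conjugate under $J$ then gives convergence on $\ha$. The cut-offs are removed with the following estimate.

\begin{lemma}\label{lem:norm}
If $0\le x\le y$ in $N$, then $\|x\|^{2}\le\|xy^{op}\|$.
\end{lemma}

\begin{proof}
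Let $0<t<\|x\|$ and let $p$ be the spectral projection of $x$ for $[t,\infty)$. Then $xy^{op}\ge xx^{op}\ge t^{2}pp^{op}$. The projections $p\in N$ and $p^{op}\in N'$ have the same non-zero central support, so $pp^{op}\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $\gamma=[A_\psi\zf]$. By the symmetric version of Lemma \ref{lem:slices}, $\gamma\subseteq\ha$ and $\gamma B\subseteq\gamma$. Let $(k_i)$ be an approximate unit of $[\ha\ha^{*}]$ consisting of positive contractions. Define
\[
T=W\ket{\zp}{1},\qquad u_i=T^{*}(1\otimes k_i)T,\qquad \kappa(a)=T^{*}\ket{a\zf}{2}=\bra{\zp}{1}\Delta(a)\ket{\zf}{2}.
\]
Then $T$ is an isometry, $0\le u_i\le1$, and $u_i\in[\kappa(A)\kappa(A)^{*}]$.

\emph{Step 1. Each $u_i$ commutes with $r(N)$ and $r^{op}(N^{op})$, and}
\begin{equation}\label{eq:compact}
u_i\,r^{op}(B^{op})\subseteq[\beta\beta^{*}],\qquad u_i\,r(B)\subseteq[\gamma\gamma^{*}].
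\end{equation}
Since $\Delta(a)$ commutes with $M'\otimes M'$, we have for $b\in N$ and $c\in N^{op}$
\begin{align*}
r^{op}(c)\kappa(a)&=\bra{\zp}{1}\Delta(a)\ket{\zf c}{2}=\kappa(a)s(c),\\
r(b)\kappa(a)&=\bra{\zp b^{*}}{1}\Delta(a)\ket{\zf}{2}=\kappa(a)s^{op}(b).
\end{align*}
This gives the commutation relations. If $c\in B^{op}$ and $b\in B$, then $\zf c\in\beta$ and $\zp b^{*}\in\alpha$. Lemma \ref{lem:slices} ii) and its symmetric version now yield
\begin{equation}\label{eq:kappa}
r^{op}(B^{op})\kappa(A)\subseteq[\beta\zp^{*}A]=[\beta\hb^{*}],\qquad
r(B)\kappa(A)\subseteq[A_\psi\zf\alpha^{*}]=[\gamma\alpha^{*}].
\end{equation}
Factor an element of $B^{op}$ or $B$ into two and move one factor past $u_i$. Since $\hb^{*}\hb\subseteq B^{op}$ and $\alpha^{*}\alpha\subseteq B$, we obtain \eqref{eq:compact}.

\emph{Step 2. For each $\eta\in\beta$, we have $u_i\eta\to\eta$ in norm.}
Let $c\in B^{op}$. Then $\zp c\in\hb=[r(B)\hb]$, so Lemma \ref{lem:slices} iii) gives
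\[
T\eta c=W\ket{\eta}{2}\zp c\in[\ket{\ha}{2}\hb].
\]
On this space, $1\otimes k_i$ tends to the identity. The claim follows because $\beta=[\beta B^{op}]$.

\emph{Step 3. For each $\xi\in\ha$, we have $u_i\xi\to\xi$ in norm.}
Put $v_j=Ju_jJ$. By Steps 1 and 2, $v_j$ commutes with $r^{op}(N^{op})$, we have $v_j\xi\to\xi$, and
\[
v_j\,r^{op}(B^{op})\subseteq J[\ha\ha^{*}]J=[\beta\beta^{*}].
\]
Fix $j$. Put $x_i=\xi^{*}v_j(1-u_i)v_j\xi$ and $y=\xi^{*}\xi\in B$. Since $\xi\in\I(r^{op})$, the operator $x_i$ commutes with $N^{op}$. So $x_i\in N$ and $0\le x_i\le y$. By Step 2, $(1-u_i)z\to0$ for each $z\in[\beta\beta^{*}]$. Hence
\[
x_iy^{op}=\xi^{*}v_j\,(1-u_i)\,v_jr^{op}(y^{op})\,\xi\longrightarrow0 .
\]
Lemma \ref{lem:norm} gives $\|x_i\|\to0$, so that $u_iv_j\xi\to v_j\xi$. As $v_j\xi\to\xi$, the claim follows.

\emph{Step 4. Conclusion.}
For $b\in B$ and $\xi\in\ha$, Steps 1 and 3 give
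\[
r(b)\xi=\lim_iu_ir(b)\xi\in[\gamma\gamma^{*}\ha]\subseteq\gamma .
\]
Since $\ha=[r(B)\ha]$, we get $\gamma=\ha$.

Next, $\|T\xi-(1\otimes k_i)T\xi\|^{2}\le\|\xi^{*}(1-u_i)\xi\|\to0$. By \eqref{eq:kappa},
\[
\bra{\ha}{2}T\ha\subseteq[\kappa(A)^{*}r(B)\ha]\subseteq[\alpha\gamma^{*}\ha]\subseteq\alpha .
\]
Together, these show $T\ha\subseteq[\ket{\ha}{2}\alpha]$. Multiplying by $A^{op}\otimes1$, which commutes with $W$, gives $W\ket{\alpha}{1}\ha\subseteq[\ket{\ha}{2}\alpha]$. Conversely,
\[
W^{*}[\ket{\ha}{2}\alpha]=[\Delta(A)\ket{\zf}{2}\alpha]=[\Delta(A)\ket{\alpha}{1}\zf]\subseteq[\ket{\alpha}{1}\ha].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:core}
If $\phi$ and $\psi$ are continuous for $(B,A)$, then $A_\phi=A_\psi$, $[A_\phi\zf]=\ha$ and $[A_\phi\zp]=\hb$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:key} and \eqref{eq:fubini},
\[
A_\phi=[\bra{\beta}{2}W^{*}\ket{A_\psi\zf}{2}]=[P_{\beta,\zf}(L_{\alpha,\alpha}(A))]=[L_{\alpha,\alpha}(P_{\beta,\zf}(A))]\subseteq A_\psi .
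\]
The hypothesis is symmetric, so also $A_\psi\subseteq A_\phi$ and $[A_\phi\zp]=\hb$.
\end{proof}

\section{The $C^{*}$-pseudo-Kac system}

We recall the necessary definitions, state the main theorem, and deduce it from the results above.

\paragraph{$C^{*}$-pseudo-multiplicative unitaries and Kac systems}
We work over the $C^{*}$-base $(K,B,B^{op})$ in the sense of \cite{Tpmu,Tkac}; this notion involves no KMS-state. A \emph{module over $B$} is a closed subspace $\gamma\subseteq\Lin(K,H)$ with $[\gamma K]=H$, $[\gamma B]=\gamma$ and $[\gamma^{*}\gamma]=B$. It determines a representation $\rho_\gamma$ of $B^{op}$ by $\rho_\gamma(c)\xi=\xi c$. Modules over $B^{op}$ are defined likewise. Two modules are \emph{compatible} if the representation attached to each one maps the other into itself nondegenerately. We write
\[
\gamma\lt\delta=[\ket{\delta}{2}\gamma],\qquad\gamma\rt\delta=[\ket{\gamma}{1}\delta].
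\]

Let $\hb,\alpha,\beta$ be pairwise compatible modules over $B^{op},B,B^{op}$. A unitary $V\colon\HH{\rho_{\hb}}{\rho_\alpha}\to\HH{\rho_\alpha}{\rho_\beta}$ is \emph{$C^{*}$-pseudo-multiplicative} if $V_{12}V_{13}V_{23}=V_{23}V_{12}$ and
\begin{equation}\label{eq:pmu}
V(\alpha\lt\alpha)=\alpha\rt\alpha,\quad V(\hb\rt\beta)=\hb\lt\beta,\quad V(\hb\rt\hb)=\alpha\rt\hb,\quad V(\beta\lt\alpha)=\beta\lt\beta .
\end{equation}
It is \emph{regular} if $[\bra{\alpha}{1}V\ket{\alpha}{2}]=[\alpha\alpha^{*}]$. In that case, $V^{op}=\Sigma V^{*}\Sigma$ is a regular $C^{*}$-pseudo-multiplicative unitary for $(\beta,\alpha,\hb)$. The legs of $V$ are $A(V)=[\bra{\alpha}{1}V\ket{\hb}{1}]$ and $\hA(V)=[\bra{\beta}{2}V\ket{\alpha}{2}]$.

\begin{theorem}[{\cite[Theorem 4.14]{Tpmu}}]\label{thm:legs}
If $V$ is regular, then $A(V)$ and $\hA(V)$ are $C^{*}$-algebras. They are Hopf $C^{*}$-bimodules for the comultiplications $a\mapsto V(a\otimes1)V^{*}$ and $\hat a\mapsto V^{*}(1\otimes\hat a)V$.
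\end{theorem}

A tuple $(H,\alpha,\ha,\beta,\hb,U,V)$ is a \emph{$C^{*}$-pseudo-Kac system} \cite[Definition 6.9]{T} if the following conditions hold.
\begin{itemize}
\item The four modules are pairwise compatible, and $U$ is a self-adjoint unitary with $U\alpha=\ha$ and $U\beta=\hb$.
\item The unitaries $V$, $\check V=\Sigma(1\otimes U)V(1\otimes U)\Sigma$ and $\widehat V=\Sigma(U\otimes1)V(U\otimes1)\Sigma$ are $C^{*}$-pseudo-multiplicative and regular, for $(\hb,\alpha,\beta)$, $(\ha,\hb,\alpha)$ and $(\alpha,\beta,\ha)$ respectively.
\item Each leg of $V$ commutes with its conjugate under $U$.
\item $(\Sigma(1\otimes U)V)^{3}=1$.
\end{itemize}

\paragraph{The main theorem}

\begin{theorem}\label{thm:main}
Let $(B,A)$ be a dense pair and $\phi$ a continuous left Haar expectation. Assume one of the following:
\begin{itemize}
\item[(a)] there is a continuous right Haar expectation $\psi$;
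\item[(b)] $A=[\bra{\beta}{2}\Delta(A)\ket{\beta}{2}]$.
\end{itemize}
Then Proposition \ref{prop:match} applies. Let $\psi_0,R,U,V$ be as in Sections 2 and 3, and put $\hb_0=[A_\phi\zo]$ and $\alpha_0=[A_\phi^{op}\zo]$.
\begin{enumerate}
\item $(H,\alpha_0,\ha,\beta,\hb_0,U,V)$ is a $C^{*}$-pseudo-Kac system. In particular, $V$ is a regular $C^{*}$-pseudo-multiplicative unitary.
\item $A(V)=A_\phi$. This is an $R$-invariant $C^{*}$-subalgebra of $A$, it is $\sigma$-weakly dense in $M$, and $[A_\phi\zf]=\ha$. Both $\phi$ and $\psi_0$ are continuous for $(B,A_\phi)$.
\item The density conditions hold for $A_\phi$:
\begin{align*}
[\Delta(A_\phi)\ket{\alpha_0}{1}]&=[\ket{\alpha_0}{1}A_\phi]=[\Delta(A_\phi)\ket{\zo}{1}A_\phi],\\
[\Delta(A_\phi)\ket{\beta}{2}]&=[\ket{\beta}{2}A_\phi]=[\Delta(A_\phi)\ket{\zf}{2}A_\phi].
\end{align*}
\item In case (a), $A_\psi=A_\phi$ and $V\ket{a\zp}{1}=\Delta(a)\ket{\zp}{1}$ for all $a\in A$. If moreover $\psi(r(b))=\phi(s(b^{op}))$ for all $b\in B$, then $\psi_0=\psi$, $\alpha_0=\alpha$ and $\hb_0=\hb$.
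\end{enumerate}
\end{theorem}

Proposition \ref{prop:match} applies in case (b) because $A$ is $\sigma$-weakly dense. Part iv) follows from Proposition \ref{prop:match}, Lemma \ref{lem:indep} and Corollary \ref{cor:core}. The rest of the proof starts with a reduction to an $R$-invariant algebra.

\begin{lemma}\label{lem:reduce}
We have $[A_\phi\zf]=\ha$. Let $A_0$ be an $R$-invariant $C^{*}$-algebra with $A_\phi\subseteq A_0\subseteq A$ that is stable under multiplication by $r(B)$ and $s(B^{op})$; for example, $A_0=A\cap R(A)$. Then $(B,A_0)$ is a dense pair for which $\phi$ and $\psi_0$ are continuous. Its modules are $\ha,\beta,\hb_0,\alpha_0$, and $(A_0)_\phi=(A_0)_{\psi_0}=A_\phi$.
\end{lemma}

\begin{proof}
The first assertion is trivial in case (b), and is part of Corollary \ref{cor:core} in case (a). The algebra $A\cap R(A)$ contains $A_\phi$ by Lemma \ref{lem:slices} i). It is stable because $R$ exchanges $r(B)$ and $s(B^{op})$.

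Any $A_0$ as in the statement is $\sigma$-weakly dense. An approximate unit of $B$ acts on it as an approximate unit via $r$ and $s$. Also $[A_0\zf]=\ha$, so $\ha$ and $\beta$ do not change. By Lemma \ref{lem:slices} i) and ii), $(A_0)_\phi=A_\phi$ and $\phi$ is continuous for $(B,A_0)$. By Lemma \ref{lem:I}, conjugation with $I$ turns these statements into the corresponding ones for $\psi_0$, with $\hb_0=I\ha J_N$ and $\alpha_0=I\beta J_N$.
\end{proof}

For the rest of this section, we may therefore assume that $R(A)=A$ and that $\psi=\psi_0$ is continuous. We drop the subscript $0$. Then
\[
I\ha J_N=\hb,\qquad I\beta J_N=\alpha,\qquad U\alpha=\ha,\qquad U\beta=\hb .
\]
The representations attached to $\alpha,\beta,\ha,\hb$ are $s,r,r^{op},s^{op}$. The compatibility conditions involving $r$ and $s$ hold by the definition of a dense pair and by Definition \ref{def:cont}. Conjugation with $J$ gives those involving $r^{op}$ and $s^{op}$.

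\begin{lemma}\label{lem:relations}
We have $W^{*}[\ket{\ha}{2}A]=[\ket{\beta}{2}A]$ and $V[\ket{\hb}{1}A]=[\ket{\alpha}{1}A]$, and $V$ satisfies \eqref{eq:pmu}.
\end{lemma}

\begin{proof}
Multiply the two inclusions of Lemma \ref{lem:slices} iii) by $A$ on the right. This gives the first equation, and conjugation with $\Sigma(I\otimes I)$ gives the second. Multiplying the second by $\zp$, we get $V(\hb\rt\hb)=\alpha\rt\hb$.

By Proposition \ref{prop:key}, $W^{*}(\alpha\lt\ha)=\alpha\rt\ha$. Conjugation with $\Sigma(I\otimes I)$ turns this into $V(\hb\rt\beta)=\hb\lt\beta$. The last formula in \eqref{eq:V} then gives $V^{*}(\alpha\rt\alpha)=\alpha\lt\alpha$.

The relations found so far show that $X=\Sigma(1\otimes U)V$ satisfies $X(\hb\rt\beta)=\hb\rt\hb$ and $X(\hb\rt\hb)=\beta\lt\alpha$. By Proposition \ref{prop:kac}, $X(\beta\lt\alpha)=\hb\rt\beta$. This means $V(\beta\lt\alpha)=\beta\lt\beta$.
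\end{proof}

The two calculations in the next proof follow \cite{BS} and the proof of \cite[Theorem 5.4]{T}, respectively.

\begin{lemma}\label{lem:regular}
We have $A(V)=A_\phi$ and $[\Delta(A_\phi)\ket{\beta}{2}]=[\ket{\beta}{2}A_\phi]$, and $V$ is regular.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $A(V)=[\bra{\alpha}{1}\Delta(A)\ket{\zp}{1}]=A_\psi=A_\phi$. For $\xi\in\alpha$ and $\xi'\in\hb$, the pentagon equation gives
\[
\Delta(\bra{\xi}{1}V\ket{\xi'}{1})=\bra{\xi}{1}V_{23}V_{12}V_{23}^{*}\ket{\xi'}{1}=\bra{\xi}{1}V_{12}V_{13}\ket{\xi'}{1}.
\]
Using $V(\hb\rt\beta)=\hb\lt\beta$ on the first and third legs, we obtain
\[
[\Delta(A_\phi)\ket{\beta}{2}]=[\bra{\alpha}{1}V_{12}V_{13}\ket{\hb}{1}\ket{\beta}{3}]=[\bra{\alpha}{1}V_{12}\ket{\beta}{3}\ket{\hb}{1}]=[\ket{\beta}{2}A_\phi].
\]
Finally, $\hb=[A_\phi\zp]$. So by \eqref{eq:V},
\begin{align*}
[\bra{\alpha}{1}V\ket{\alpha}{2}]&=I[\bra{\hb}{1}V^{*}\ket{\beta}{2}]J=I[\bra{\zp}{1}\Delta(A_\phi)\ket{\beta}{2}]J\\
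&=I[\beta\zp^{*}A_\phi]J=I[\beta\hb^{*}]J=[\alpha\alpha^{*}].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:relations} and \ref{lem:regular}, $V$ is a regular $C^{*}$-pseudo-multiplicative unitary. By Theorem \ref{thm:legs}, $A_\phi=A(V)$ is a $C^{*}$-algebra. So we may take $A_0=A_\phi$ in Lemma \ref{lem:reduce}, which proves ii). For this choice, Lemmas \ref{lem:relations} and \ref{lem:regular} give the second line of iii). Conjugation with $\Sigma(I\otimes I)$ gives the first.

It remains to prove i). By \eqref{eq:V},
\[
\widehat V=(I\otimes I)V^{op}(I\otimes I),\qquad\check V=(J\otimes J)V^{op}(J\otimes J).
\]
The antiunitaries $I$ and $J$ transport the modules $(\beta,\alpha,\hb)$ of $V^{op}$ to $(\alpha,\beta,\ha)$ and $(\ha,\hb,\alpha)$. So $\widehat V$ and $\check V$ are regular $C^{*}$-pseudo-multiplicative unitaries for the required modules.

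Clearly $A(V)$ commutes with $UA(V)U\subseteq M'$. For the other leg, \eqref{eq:V} gives $J\hA(V)J=\hA(V)^{*}=\hA(V)$, whence $U\hA(V)U=I\hA(V)I$. By \eqref{eq:V2}, $\hA(V)$ is the closed span of operators of the form $a\Omega\mapsto P_{\eta,\eta'}(a)\Omega$. By Lemma \ref{lem:I}, conjugation with $I$ turns such an operator into $a\Omega\mapsto L_{\xi,\xi'}(a)\Omega$, where $\xi=I\eta J_N$ and $\xi'=I\eta'J_N$. The two families commute by \eqref{eq:fubini}. The last axiom is Proposition \ref{prop:kac}.
\end{proof}

\section{Compact $C^{*}$-quantum groupoids and examples}

We first specialize Theorem \ref{thm:main} to the setting of \cite{T}, and then examine its hypotheses.

\paragraph{The axioms of a compact $C^{*}$-quantum groupoid}

\begin{corollary}
Let $(B,\mu,A,r,\phi,s,\psi,\delta)$ be a compact $C^{*}$-quantum graph in the sense of \cite[Definition 2.4]{T}, with $\psi(r(b))=\phi(s(b^{op}))$ for all $b\in B$. Let $\Delta$ be a comultiplication for which $\phi$ and $\psi$ are a left and a right Haar weight.
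\begin{enumerate}
\item $(H,\alpha,\ha,\beta,\hb,U,V)$ is a $C^{*}$-pseudo-Kac system.
\item These data extend to a compact $C^{*}$-quantum groupoid in the sense of \cite[Definition 4.8]{T} if and only if $A=[\bra{\beta}{2}\Delta(A)\ket{\beta}{2}]$.
\end{enumerate}
In particular, the weak $C^{*}$-pseudo-Kac system of \cite[Theorem 7.2]{T} is always a $C^{*}$-pseudo-Kac system.
\end{corollary}

\begin{proof}
Put $N=B''$ and $M=A''$. The KMS-states of the graph extend to faithful normal states. The maps $r,s,\phi,\psi$ extend to faithful normal maps \cite[Section 5]{T}. Being a morphism, $\Delta$ is implemented by a family of intertwiners with total range, so it extends normally as well. Coassociativity and invariance pass to the extensions by normality. By Remark \ref{rem:unital}, $\phi$ and $\psi$ are continuous. Thus Theorem \ref{thm:main} applies with $\psi_0=\psi$ and gives i).

The density conditions of \cite[Definition 4.8]{T} imply $A=A_\phi$. Conversely, suppose $A=A_\phi$. Then they hold by Theorem \ref{thm:main} iii), and $R$ restricts to a coinvolution of $A$ by Lemma \ref{lem:I}. By \eqref{eq:V},
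\[
R(\bra{\xi}{1}V\ket{\xi'}{1})=\bra{J\xi'J_N}{1}V\ket{J\xi J_N}{1}.
\]
For $\xi=(d^{*})^{op}\zp$ and $\xi'=a\zp$, this is the strong invariance axiom. This proves ii).

Every compact $C^{*}$-quantum groupoid satisfies the hypothesis of the corollary \cite[Lemma 2.7]{T}. Its coinvolution is determined by strong invariance, and its antiunitary $I$ by the relations $IaI=R(a)^{*}$ and $I\zp J_N=\zf$. So the symmetry $U$ of \cite{T} agrees with ours.
\end{proof}

Consequently, the duality theorem of \cite[Section 5]{Tkac}, which is proved for $C^{*}$-pseudo-Kac systems, is available for all compact $C^{*}$-quantum groupoids.

\paragraph{The remaining hypotheses}

\begin{example}
The leg $A(V)$ can be smaller than $A$. Let $\Gamma$ be an infinite discrete group, $B=\mathbb C$, and $A=M=L(\Gamma)$, with the canonical trace as Haar state. For $a=\sum_ga_g\lambda_g$, the series $\Delta(a)\ket{\delta_h}{2}=\sum_ga_g\ket{\delta_{gh}}{2}\lambda_g$ converges in norm, and likewise on the first leg. So hypothesis (a) holds, and $A(V)=C^{*}_r(\Gamma)$.
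\end{example}

\begin{example}
One cannot omit both (a) and (b). For $B=\mathbb C$, $A=\mathbb C^{2}$ and $\Delta(a)=1\otimes a$, each faithful state is a continuous left Haar expectation, but no state is right invariant.
\end{example}

\begin{example}
Faithfulness cannot be omitted. Let $A$ be the Toeplitz algebra, generated by the shift $S$ on $\ell^{2}(\mathbb N_0)$, and let $\Delta(S)=S\otimes S$. The vector state of $\delta_0$ is left and right invariant and has a faithful GNS-representation. But the isometry $\xi\otimes a\delta_0\mapsto\Delta(a)(\xi\otimes\delta_0)$ maps $\xi\otimes\delta_n$ to $S^{n}\xi\otimes\delta_n$, and is not surjective.
\end{example}

\begin{example}
It is not enough that the slices of $\Delta(A)$ span $A$, and the modules $\alpha,\beta$ cannot be chosen freely. Let $N=\ell^{\infty}(\mathbb N,M_2)$ and $M=\ell^{\infty}(\mathbb N,M_2\otimes M_2^{op})$, and let $B$ and $A$ consist of the convergent sequences. Put
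\[
r(b)=b\otimes1,\qquad s(c)=1\otimes c,\qquad\Delta(r(b)s(c))=r(b)\otimes s(c).
\]
Let $h_n=\mathrm{diag}(1-\epsilon_n,\epsilon_n)$, where $0<\epsilon_n<1$ and $\epsilon_n\to0$. Applying $\mathrm{Tr}(h_n\,\cdot\,)$ to the second or the first factor defines Haar expectations $\phi$ and $\psi$ that map $A$ into $B$ and $B^{op}$.

Here $H=\bigoplus_nM_2\otimes M_2$ and $(\zf\omega)_n=\omega_n\otimes h_n^{1/2}$. The representations $s$ and $s^{op}$ act on the second factor by right and left multiplication. For $e,f\in B$, the sequence
\[
\zf^{*}s(e^{op})s^{op}(f)\zf=\big(\mathrm{Tr}(h_n^{1/2}f_nh_n^{1/2}e_n)\big)_n
\]
converges. Hence $A_\phi=A$, and likewise $A_\psi=A$. Let $e_{ij}$ be the matrix units. Each $\eta\in\beta$ satisfies $\|s(e_{22}^{op})\eta_n\|\to0$, whereas $\eta=s(e_{12}^{op})\zf$ does not. So $\alpha$ and $\beta$ are not compatible, and the conclusion of Theorem \ref{thm:main} fails.

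The modules $\alpha'=[r(B)\zp B]$ and $\beta'=[s(B^{op})\zf B^{op}]$ are compatible. Since $A=[r(B)s(B^{op})]$, all four density conditions hold for them. However, each $\eta\in\beta'$ satisfies $\|s^{op}(e_{22})\eta_n\|\to0$, whereas $\eta=s^{op}(e_{21})\zf$ does not. So $\beta'$ is not compatible with $\hb$, and $V$ is not $C^{*}$-pseudo-multiplicative for $(\hb,\alpha',\beta')$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Baaj}
S.~Baaj.
Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz.
\emph{Ast\'erisque}, 232:11--48, 1995.

\bibitem{BS}
S.~Baaj and G.~Skandalis.
Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^{*}$-alg\`ebres.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 26:425--488, 1993.

\bibitem{Ecpt}
M.~Enock.
Quantum groupoids of compact type.
\emph{J. Inst. Math. Jussieu}, 4:29--133, 2005.

\bibitem{Eact}
M.~Enock.
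Measured quantum groupoids in action.
\emph{M\'em. Soc. Math. Fr.}, 114, 2008. arXiv:0710.5364.

\bibitem{Elc}
M.~Enock.
Locally compact quantum groupoids. arXiv:1909.03262.

\bibitem{KV}
J.~Kustermans and S.~Vaes.
Locally compact quantum groups.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33:837--934, 2000.

\bibitem{L}
F.~Lesieur.
Measured quantum groupoids.
\emph{M\'em. Soc. Math. Fr.}, 109, 2007. arXiv:math/0504104.

\bibitem{Tak}
M.~Takesaki.
\emph{Theory of operator algebras II}. Springer, Berlin, 2003.

\bibitem{Tpmu}
T.~Timmermann.
$C^{*}$-pseudo-multiplicative unitaries. arXiv:0709.2995.

\bibitem{Tkac}
T.~Timmermann.
$C^{*}$-pseudo-Kac systems and duality for coactions of concrete Hopf $C^{*}$-bimodules. arXiv:0709.4617.

\bibitem{T}
T.~Timmermann.
Compact quantum groupoids in the setting of $C^{*}$-algebras. arXiv:0810.3771.

\bibitem{Tco}
T.~Timmermann.
Coactions of Hopf $C^{*}$-bimodules.
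\emph{J. Operator Theory}, 68:19--66, 2012.

\bibitem{Tdyn}
T.~Timmermann.
Measured quantum groupoids associated to proper dynamical quantum groups.
\emph{J. Noncommut. Geom.}, 9:35--82, 2015.

\bibitem{VD}
A.~Van Daele.
The Haar measure on a compact quantum group.
\emph{Proc. Amer. Math. Soc.}, 123:3125--3128, 1995.

\end{thebibliography}
\end{document}
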